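# Delayed fermionization of momentum correlations in an expanding gas of hard-core bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ hard-core bosons released from the ground state of a smooth convex trap, and find the large-$N$ counting statistics of their momenta on all time scales. The fermionic correlations predicted by Gangardt and Pustilnik appear if and only if $t\gg mR^2/\hbar$, where $R$ is the initial size of the cloud. For a harmonic trap this exceeds the earlier estimate by a factor of order $N$. At much shorter times the momenta bunch, even when their mean distribution is already fermionic. The crossover is described by a one-parameter family of point processes that does not depend on the trap.

---

Expansion along a waveguide makes the conserved quantities of a one-dimensional Bose gas observable. For hard-core bosons, the momentum distribution of the expanding cloud approaches that of free fermions in the original trap [1]. This dynamical fermionization has been seen in experiment [2]. The fluctuations of the momentum distribution can also be measured [3], and they test the quantum statistics more sharply than the mean does.

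Gangardt and Pustilnik [4] showed that, for a harmonic trap and fixed $N$, the bosonic occupation numbers tend as $t\to\infty$ to the conserved fermionic ones $n_k$. For $N\gg1$ and $k\ne k'$ near the center of the distribution, the noise is then

$$
\langle\delta n_k\,\delta n_{k'}\rangle=-\frac{\sin^2[R(k-k')]}{\pi^2(k-k')^2}. \tag{1}
$$

They estimated that this regime begins at $t\sim1/\omega$, the inverse trap frequency. The stationary phase argument was later extended to other traps and to finite repulsion [5,6], with the same estimate of the time in [6]. Inside the trap, on the other hand, bosonization and short-distance expansions predict bunching [7]. To our knowledge, the passage from one behavior to the other has not been determined.

Here we determine it for the full counting statistics and for a general smooth convex trap. For $t\ll mR^2/\hbar$ the momenta form a permanental (bunched) process with an explicit kernel, Eq. (21). For $t\sim mR^2/\hbar$ they follow a universal crossover law, Eq. (12). They become fermionic precisely when $t\gg mR^2/\hbar$, Eq. (23). In a harmonic trap $mR^2/\hbar=2N/\omega$, so throughout $1\ll\omega t\ll N$ the noise has the sign opposite to Eq. (1).

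We set $m=1$ and take the one-particle Hamiltonian in the trap to be $h=p^2/2+V(x)$, with $p=-i\hbar\partial_x$. The potential is smooth and convex, and for some $d\ge1$ it satisfies $|V^{(j)}(x)|\le C_j(1+|x|)^d$ and $V(x)\ge c|x|^d-C$. The levels up to a fixed $\mu>\min V$ are filled, and the large-$N$ limit is $\hbar\to0$. The time $t\geq0$ may depend on $\hbar$. For the harmonic trap, $V=x^2/2$, $\mu=1/2$, $\hbar=1/(2N)$, and the unit of time is $1/\omega$.

Let $\mathcal F=\{(x,p):p^2/2+V(x)\le\mu\}$. We use two standard semiclassical facts [8]:

$$
2\pi\hbar N\to|\mathcal F|,\qquad \|x^jp^l\,1(h\le\mu)\|\le C_{jl}. \tag{2}
$$

Throughout, $C,c,a$ are positive constants that may change from line to line. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms. The symbol $O(L^{-\infty})$ means $O(L^{-n})$ for every $n$.

The bosonic wave function is a freely evolving Slater determinant multiplied by $A=\prod_{i<j}\operatorname{sign}(x_j-x_i)$ [9]. Multiplication by $A$ identifies the two Fock spaces. The boson field $\varphi$ and fermion field $\psi$ are then related by

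$$
\varphi(x)=\Gamma(\sigma_x)\psi(x),\qquad \sigma_x(x')=\operatorname{sign}(x'-x), \tag{3}
$$

where $\Gamma(U)$ applies $U$ to every particle. On any interval, the operators that preserve number parity are the same in both descriptions. The particle and kinetic energy densities of the expanding gas also agree with the fermionic ones.

Let $\gamma_\kappa(r)=\kappa\gamma_1(\kappa r)$ be the bosonic one-body density matrix of the uniform ground state with Fermi wave number $\kappa$. It is known [10] that

$$
\gamma_1(r)=c_0|r|^{-1/2}+O(|r|^{-3/2}),\qquad c_0>0. \tag{4}
$$

Hence the improper integral $n_B(k)=\int dr\,e^{-ikr}\gamma_1(r)$ converges locally uniformly for $k\ne0$. The function $n_B$ is even and nonnegative, and $\int n_B\,dk=2$.

Our observable is the random set of points $u_j=(p_j-p_0)/\hbar$, where $p_j$ are the bosonic momenta measured at time $t$. Convergence of such point processes will mean convergence in total variation on every bounded interval $I$. The number of points in $I$ is denoted by $\mathcal N_I$.

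We call $p_0$ a bulk momentum if $p_0^2/2<\mu-\min V$. For such $p_0$, let $R=R(p_0)$ be half the length of the interval $\{x:V(x)\le\mu-p_0^2/2\}$.

We begin with the fermions, for which we need a quantitative form of the local density approximation (see [11] for related results). At time $t$ they fill the range of $\Pi=1(h_t\le\mu)$, where $h_t=p^2/2+V(z)$ and $z=x-tp$. Put $t=\cot\theta$ and rotate the phase plane:

$$
\begin{gathered}
X=z\sin\theta+p\cos\theta=x\sin\theta,\qquad q=p\sin\theta-z\cos\theta,\\
y=X/\hbar=Mx,\qquad M=\frac{1}{\hbar\sqrt{1+t^2}}.
\end{gathered} \tag{5}
$$

After multiplying the wave functions by $e^{-i\hbar ty^2/2}$, we have $q=-i\partial_y$. This operation and the rescaling both commute with $A$. The parameter $M$ is, in order of magnitude, the number of atoms in a part of the expanded cloud as long as the initial cloud.

A line $X=X_0$ through the interior of $\mathcal F$ cuts out a chord $|q-\bar q|\le\kappa$. We call $X_0$ a bulk point. The estimates below are uniform on compact sets of such $(\theta,X_0)$, including $\theta=0$. When working near $X_0$, we shift $y$ and $q$ so that the midpoint of the chord is at the origin.

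Let $h_0(q)$ be the classical energy along the line, and let $\Pi_0=1(|q|\le\kappa)$. By convexity, $|h_0(q)-\mu|\ge c\,\big||q|-\kappa\big|$. Consider wave packets $v_k=L^{-1/2}\chi(y/L)e^{iky}$, with $\chi$ smooth and supported in $(-\frac12,\frac12)$. For large $L$ and small $\delta>0$,

$$
\|(\Pi-\Pi_0)v_k\|\le C\hbar(L/\delta)^a+2\big\|1\big(\big||q|-\kappa\big|\le\delta\big)v_k\big\|,\qquad |k|\le L. \tag{6}
$$

To prove this, note that the Weyl symbol of $(h_t-h_0)/\hbar$ and all its derivatives are bounded by constants times a fixed power of $1+|y|+|q|$. The standard operator bound for such symbols [8] gives $\|(h_t-h_0)e^{ish_0}v_k\|\le C\hbar(L+|s|)^a$.

Choose $G_\pm\in C_c^\infty$, varying on the scale $\delta$, such that $0\le G_-\le1(E\le\mu)\le G_+\le1$ for $E\ge\min V$, and $G_+=G_-$ for $|E-\mu|\ge c\delta$. Fourier transformation of $G_\pm$ and Duhamel's formula give

$$
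\|[G_\pm(h_t)-G_\pm(h_0)]v_k\|\le C\hbar(L/\delta)^a .
$$

Equation (6) follows because $|1(E\le\mu)-G_-|\le G_+-G_-$ on both spectra.

By Eq. (2), all $\Pi q^n$ are uniformly bounded. Writing $e^{iky}=k^{-n}q^ne^{iky}$ and commuting $q^n$ through $\chi$, we find

$$
\|\Pi v_k\|+\|\Pi_0v_k\|\le C_n|k|^{-n},\qquad |k|>L. \tag{7}
$$

Likewise $\Pi\le C(1+q^2)^{-2}$, so the particle and kinetic energy densities in the variable $y$ are bounded on the whole line. The positions form a determinantal process. Therefore the number of particles in an interval of length $|J|\ge1$ obeys $\langle N_J^n\rangle\le C_n|J|^n$.

Expansion in plane waves bounds $\|(\Pi-\Pi_0)\chi(y/L)\|_1$ by the sum of $\|(\Pi-\Pi_0)v_k\|$ over $k\in2\pi\mathbb Z/L$. With $\delta=L^{-7}$ and $L=\hbar^{-1/(8a+3)}$, this sum is $O(1/L)$. Gauge-invariant Gaussian fermion states $D,D'$ with one-body matrices $\varrho,\varrho'$ satisfy [12]

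$$
\|D-D'\|_1\le C\|\varrho-\varrho'\|_1^{1/2}. \tag{8}
$$

Thus, for a sufficiently small $c$ and any interval $J$ about the origin with $|J|\le\hbar^{-c}$,

$$
\|D_J-D_J^{0}\|_1\le C\hbar^c,\qquad \|1_J(\gamma-\gamma_\kappa)1_J\|_1\le C\hbar^c. \tag{9}
$$

Here $D_J$ and $D_J^0$ are the reduced states of the expanding and uniform gases, and $\gamma$ is the bosonic one-body matrix. The second bound follows from the first by the Cauchy–Schwarz inequality and the bound on $\langle N_J^2\rangle$, after decreasing $c$.

At $\theta=0$ we have $X=p$. Equation (9) then says that the fermionic momenta, in the variable $Ru$, tend to the sine process. This is the determinantal process with kernel $\sin r/(\pi r)$, and Eq. (1) is its connected pair correlation.

We turn to the bosons. For a mode $f$, let $B(f)=\varphi(f)+\varphi^\dagger(f)$, and let $\mathcal C(f)=e^{\|f\|^2/2}\langle e^{iB(f)}\rangle$ be the normally ordered characteristic function. Differentiating it along the segment from $f$ to $f+f'$ gives

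$$
|\mathcal C(f+f')-\mathcal C(f)|\le2e^{(\|f\|+\|f'\|)^2/2}\langle f',\gamma f'\rangle^{1/2}. \tag{10}
$$

The following criterion takes us from $\mathcal C$ to counting statistics. Let $F_j(u)\in C_c^\infty(I)$ be an orthonormal basis of $L^2(I)$. A sequence of gauge-invariant states converges in trace norm on $I$ to a given state with finite $\langle\mathcal N_I\rangle$, provided that:

(i) $\mathcal C$ converges to its value in that state on all finite complex rational combinations of the $F_j$;

(ii) $\langle\mathcal N_I\rangle$ converges to its value in that state.

Indeed, $1-\cos s\le s^2/2$ and $\langle B(F)^2\rangle=\|F\|^2+2\langle F,\gamma F\rangle$. So (i) alone implies that the lower limit of each mode occupation is at least its value in the limiting state. By (ii), the modes with $j>n$ are then all empty with probability close to one when $n$ is large. On the first $n$ modes, Eq. (10) extends (i) to all combinations. Pointwise convergence of characteristic functions to that of a state of finitely many modes implies convergence in trace norm [13]. This proves the criterion.

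Consider first the late times, for which $M\to M_0<\infty$ and hence $\theta\to0$. To describe the limit, prepare the uniform hard-core ground state with $\kappa=1$, and let it evolve as an *ideal Bose gas* for a time $\tau$:

$$
\mathcal C_\tau(F)=\mathcal C_0\big(e^{i\tau q^2/2}F\big). \tag{11}
$$

Bounded density gives $\langle f,\gamma f\rangle\le C(\int|f|)^2$, so Eq. (10) makes this definition meaningful for Schwartz functions. The evolved state still has the one-body matrix $\gamma_1$. Having finite density, it is given on each bounded interval by a density matrix [14].

Let $\mathcal P_\tau$ be the stationary point process of particle positions in this state. Then $\mathcal P_0$ is the sine process, and $\mathcal P_\tau$ is continuous in $\tau$ by the criterion.

Fix a bulk momentum $p_0$ and take $X_0=p_0/\cos\theta$. Equation (5) gives the exact relation $u=y\cos\theta+Mq+M\bar q$. The last term converges and only translates the limiting process, so we omit it. A mode with profile $F(u)$ then tends, as a Schwartz function of $y$, to $e^{iM_0q^2/2}F$. Cutting off its tails with Eq. (10) and using Eq. (9), we obtain (i).

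For (ii) we must exclude particles arriving from large $|y|$. Let $\eta\in C_c^\infty$ be real. Let $\zeta(y)$ be a smooth cutoff equal to zero for $|y|<D$ and to one for $|y|>2D$. Since $\zeta\cos\theta=(u-Mq)\zeta/y$,

$$
\|\eta(u)\zeta\gamma^{1/2}\|_2\le C\|(\zeta/y)\gamma^{1/2}\|_2+CM\|q(\zeta/y)\gamma^{1/2}\|_2\le CD^{-1/2}.
$$

We used only the bounds on the particle and kinetic energy densities, so the same estimate holds in the uniform gas. At fixed $D$, the operator $(1-\zeta)\gamma(1-\zeta)$ converges in trace norm, and $\eta(u)$ converges strongly. Thus $\operatorname{Tr}\gamma\eta^2(u)$ has the required limit, which gives (ii).

The local Fermi wave number tends to $R$. After rescaling it to one, we conclude that *for every bulk momentum $p_0$*

$$
\boxed{\ \{Ru_j\}\to\mathcal P_\tau\quad\text{whenever}\quad \frac{mR^2}{\hbar t}\to\tau\in[0,\infty).\ } \tag{12}
$$

The trap enters only through $R(p_0)$.

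At earlier times $M\to\infty$, and each momentum mode extends over many particles. One expects a central limit theorem, but the correlations (4) are not summable, so the usual mixing argument does not apply. We replace it with a selection rule: removing a boson without disturbing the local Fermi sea is possible only at wave numbers close to $\kappa\mathbb Z$.

To state the rule, let $J=[-L/2,L/2]$ surround a bulk point. Let $f=e^{iky}w(y/L)$, where $w$ is supported in $[-\frac14,\frac14]$ and has bounded derivatives of every order. Suppose that $k$ is bounded and $\operatorname{dist}(k,\kappa\mathbb Z)\ge c$. Then, for any unit vectors $\Theta,\Theta'$ whose fermionic one-body matrices coincide with $\Pi$ on $J$,

$$
|\langle\Theta',\varphi(f)\Theta\rangle|\le C\hbar L^a+O(L^{-\infty}). \tag{13}
$$

We prove this by moving the matrix element to a ring, where momentum is conserved. Add an auxiliary copy of $J$, prepared in the periodic Fermi sea $\Omega_r$ with wave numbers in $[-\kappa,\kappa]$. On $L^2(\mathbb R)\oplus L^2(J)$ define the beam splitter

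$$
U_\alpha=\begin{pmatrix}\cos\alpha(y)&-\sin\alpha(y)\\ \sin\alpha(y)&\cos\alpha(y)\end{pmatrix}.
$$

Here $\alpha$ is a smooth function of $y/L$, equal to $\pi/2$ for $|y|\le L/4$ and to zero for $|y|\ge L/3$. Outside $J$ only the upper left entry is kept. Define also $\alpha'=\alpha$ for $y>0$ and $\alpha'=\pi-\alpha$ for $y<0$.

For $|y|\le L/4$, matrix multiplication gives $U_{\alpha'}(\sigma_y\oplus1)=(1\oplus\sigma_y)U_\alpha$. Let $\varphi_r(y)=\Gamma(1\oplus\sigma_y)\psi_r(y)$ be the boson field of the ring. Since $U_\alpha$ moves the central part of the line onto the ring, Eq. (3) yields the identity

$$
\langle\Theta',\varphi(f)\Theta\rangle=\langle\Xi',\varphi_r(f)\Xi\rangle, \tag{14}
$$

where $\Xi=\Gamma(U_\alpha)(\Theta\otimes\Omega_r)$ and $\Xi'=\Gamma(U_{\alpha'})(\Theta'\otimes\Omega_r)$.

Put $\Delta=L^{-2/3}$. Let $Q$ project onto states in which the periodic ring modes $e_l=L^{-1/2}e^{ily}$ are filled for $|l|<\kappa-\Delta$ and empty for $|l|>\kappa+\Delta$. Define $Q'$ in the same way with antiperiodic modes.

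The occupation of $e_l$ in $\Xi$ is that of $(\sin\alpha\,e_l)\oplus(\cos\alpha\,e_l)$ in $\Theta\otimes\Omega_r$. Cross terms vanish because $\Omega_r$ has a definite particle number. The first component is a packet $v_l$, controlled by Eq. (6) with $\delta=\Delta/2$ and by Eq. (7). The second is smooth and periodic, with Fourier coefficients decaying faster than any power of $L|l-l'|$. Both statements also hold for $\Xi'$, because $\sin\alpha'=\sin\alpha$ and $\cos\alpha'\,e_l$ is periodic when $e_l$ is antiperiodic.

We sum the probabilities of a wrong occupation over all constrained modes. Since $L\Delta=L^{1/3}$, this gives

$$
\|(1-Q)\Xi\|+\|(1-Q')\Xi'\|\le C\hbar L^a+O(L^{-\infty}). \tag{15}
$$

The ranges of $Q$ and $Q'$ contain at most $CL$ ring particles, and the mean number on the ring in $\Xi$ is at most $CL$. Hence inserting $Q'$ and $Q$ in Eq. (14) costs at most $C\sqrt L\|f\|$ times the right side of Eq. (15).

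It remains to bound $Q'\varphi_r(f)Q$. The periodic and antiperiodic translations $T_b,T'_b$ satisfy $\sigma_{y+b}T_b=T'_b\sigma_y$ whenever $y,y+b\in J$. Therefore the matrix element of $\varphi_r(y)$ from a periodic state of total wave number $P$ to an antiperiodic one of total wave number $P'$ is proportional to $e^{i(P-P')y}$.

In the ranges of $Q$ and $Q'$, the filled core has zero total wave number. There are $O(L\Delta)$ unconstrained modes, each within $\Delta$ of $\pm\kappa$. Thus $P-P'$ lies within $CL\Delta^2=CL^{-1/3}$ of $\kappa\mathbb Z$.

At fixed particle number, all the differences $P-P'$ belong either to the periodic lattice or to the antiperiodic one. Expand $f$ in the corresponding basis. Only components close to $\kappa\mathbb Z$ contribute, and their total norm is $O(L^{-\infty})$. This proves Eq. (13).

We can now derive the central limit theorem. Let $\hbar t\to0$ and $\theta\to\theta_0\in[0,\pi/2]$. Through a point $(z,p)$ draw the line $X=\text{const}$, and use its chord to define

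$$
\nu=\frac{q-\bar q}{\kappa},\qquad W(z,p)=n_B(\nu), \tag{16}
$$

all at $\theta=\theta_0$. Set $W=0$ if the line misses the interior of $\mathcal F$. Integration along the lines gives $\iint W=|\mathcal F|$. We call $(z,p)$ regular if its line meets the interior and $\nu\notin\mathbb Z$. The regular points form an open set that carries the whole integral of $W$.

Take $g\in C_c^\infty$ such that $(z,p_0)$ is regular for all $z$ in its support. In the variable $y$, the mode $e^{ip_0x/\hbar}g(x-p_0t)$ is

$$
f(y)=M^{-1/2}g(y/M-p_0t)\,e^{iS(y)},\qquad S=\frac{p_0y}{\sin\theta}-\frac{\hbar ty^2}{2}. \tag{17}
$$

Here $|S''|\le1/M$, and $(\hbar y,S'(y))$ are the coordinates $(X,q)$ of the point $(z,p_0)$ with $z=y/M-p_0t$. We show that

$$
\mathcal C(f)\to\exp\Big[-\int dz\,|g(z)|^2W(z,p_0)\Big], \tag{18}
$$

using the method of Stein and Bolthausen [15].

Take $L=M^\epsilon$, with a small fixed $\epsilon>0$. Choose a smooth partition of unity $\chi_j$ with spacing $L/4$, each $\chi_j$ being supported in the central half of an interval $J_j$ of length $L$. Only $O(M/L)$ of these meet the support of $f$.

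The operators $B=B(f)$, $B_j=B(\chi_jf)$ and $Y_j=B(1_{J_j}f)$ commute, since the scalar products of their modes are real. We may therefore treat them as ordinary random variables. By the bounds on $\langle N_J^n\rangle$, every fixed moment norm of $B_j$ and $Y_j$ is $O(L/\sqrt M)$.

Put $Z=\sum_jB_jY_j$. Using $1-e^{-i\lambda Y_j}=i\lambda Y_j+O(Y_j^2)$, we find for bounded $\lambda$

$$
\frac{d}{d\lambda}\langle e^{i\lambda B}\rangle
=i\sum_j\langle B_je^{i\lambda(B-Y_j)}\rangle-\lambda\langle Ze^{i\lambda B}\rangle+O(L^2/\sqrt M). \tag{19}
$$

The unitary $e^{i\lambda(B-Y_j)}$ acts on bosons outside $J_j$, so it leaves the fermionic one-body matrix on $J_j$ unchanged. Equation (13) thus applies to $\sqrt M\chi_jf$. It bounds the sum in Eq. (19) by $C\sqrt M[\hbar L^a+O(L^{-\infty})]$. This tends to zero for small $\epsilon$, because $\hbar\le1/M$.

Next we show that $Z$ tends to a constant. Its mean is

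$$
\langle Z\rangle=\|g\|^2+2\operatorname{Re}\sum_j\langle\chi_jf,\gamma\,1_{J_j}f\rangle .
$$

By Eq. (9), replacing $\gamma$ with the local uniform matrix costs $O(\hbar^c)$. Replacing $f$ with a plane wave on each $J_j$ costs $O(L^3/M)$. By Eq. (4), what remains is a Riemann sum up to $o(1)$. Hence $\langle Z\rangle\to v=\int|g|^2(1+2W)\,dz$.

For disjoint $J_i$ and $J_j$, deleting the off-diagonal blocks of $\Pi$ makes $B_iY_i$ and $B_jY_j$ independent, without changing their separate distributions. Equation (8) and the Cauchy–Schwarz inequality give

$$
|\operatorname{Cov}(B_iY_i,B_jY_j)|\le CL^4M^{-2}\|1_{J_i}\Pi1_{J_j}\|_1^{1/4}.
$$

Let $\tilde\chi_j$ be a smooth cutoff on the scale $L$, equal to one on $J_j$. The plane wave expansion and Eq. (7) give the first of the bounds below, and $\Pi^2=\Pi$ gives the second:

$$
\|1_{J_i}\Pi1_{J_j}\|_1\le CL\|1_{J_i}\Pi\tilde\chi_j\|_2+O(L^{-\infty}),\qquad
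\sum_i\|1_{J_i}\Pi\tilde\chi_j\|_2^2\le CL .
$$

We sum the covariances with Hölder's inequality and add the $O(M/L)$ overlapping pairs. The result is

$$
\operatorname{Var}Z\le CL^{5/2}M^{-1/8}+CL^3/M\to0 .
$$

Equation (19) now reads $\partial_\lambda\langle e^{i\lambda B}\rangle=-\lambda v\langle e^{i\lambda B}\rangle+o(1)$. Integrating it proves Eq. (18).

To count particles we need all envelopes $g$, including those that meet nonregular points. We control these by averaging over $p_0$. For a Schwartz function $g$, define $\tilde f[g]=e^{-itp^2/2\hbar}\,e^{ip_0x/\hbar}g(x)$. Its profile in $u$ is the Fourier transform of $g$, apart from a phase that does not affect counting. For $\beta\in C_c^\infty$,

$$
\int dp_0\,\beta(p_0)\langle\tilde f,\gamma\tilde f\rangle
=2\pi\hbar\operatorname{Tr}\big[\gamma\,g(z)\beta(p)\bar g(z)\big]
\to\iint\beta\,|g|^2W. \tag{20}
$$

The equality is Fourier inversion. For the limit, consider any limiting Wigner measure of $2\pi\hbar\gamma$. It is positive [8], and its mass is at most $|\mathcal F|$ by Eq. (2). Test it against $a_1(X)a_2(q)$, with $a_1$ supported in the bulk and the Fourier transform of $a_2$ compactly supported. Only bounded $|y-y'|$ enter, so Eq. (9) identifies the measure with $W$ over the bulk. Since $\iint W=|\mathcal F|$, there is no mass elsewhere. Equation (20) follows, and by monotonicity it extends to indicator functions $\beta$ of bounded intervals.

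Choose a cutoff $\chi(z,p_0)$, smooth in $z$, piecewise constant in $p_0$, and compactly supported in the regular set, so that $\iint|(1-\chi)g|^2W$ is arbitrarily small. By Eqs. (10) and (20), replacing $g$ with $\chi g$ changes $\mathcal C(\tilde f)$ arbitrarily little on average over $p_0$.

Up to a constant phase, the mode (17) equals $\tilde f[e^{-i\hbar t\partial^2/2}g]$. This envelope differs from $g$ by $o(1)$ uniformly, since $\hbar t\to0$. The equality in Eq. (20) then shows that the averaged occupation of the difference vanishes. Hence Eq. (18) holds for every $\tilde f[g]$, in the mean over any bounded range of $p_0$.

The limit is the gauge-invariant Gaussian boson state whose one-body kernel in $u$ is the function $K$ in Eq. (21) below. From any subsequence we can extract one along which (i) holds for almost every $p_0$. As shown above, (i) implies $\liminf\langle\mathcal N_I\rangle\ge|I|K(0)$. But

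$$
\int dp_0\,\langle\mathcal N_I\rangle=\hbar N|I|\to\frac{|I||\mathcal F|}{2\pi}=\int dp_0\,|I|K(0).
$$

Scheffé's argument gives convergence of $\langle\mathcal N_I\rangle$ in $L^1(dp_0)$. Thus (ii) holds almost everywhere along a further subsequence, and the criterion applies.

The particles of a Gaussian boson state form a permanental process [16]. We conclude that *for $\hbar t\to0$ and $\theta\to\theta_0$ the points $u_j$ converge to the process with correlation functions*

$$
\boxed{\ \rho_n=\operatorname{per}\big[K(u_i-u_j)\big]_{i,j=1}^n,\qquad K(u)=\int\frac{dz}{2\pi}\,e^{-izu}\,W(z,p_0).\ } \tag{21}
$$

Precisely, the total variation distance on each bounded $I$, integrated over any bounded range of $p_0$, tends to zero.

In the window $1\ll t\ll1/\hbar$ we have $\theta_0=0$. The kernel then equals $\gamma_R(u)$, up to a phase that cancels in the permanent. The mean density $K(0)=R/\pi$ is already the fermionic one. However, the connected pair correlation of the limiting process is

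$$
\rho_2(u,u')-\rho_1^2=+R^2\gamma_1^2\big(R(u-u')\big). \tag{22}
$$

It is positive and decays as $1/|u-u'|$, whereas Eq. (1) is negative and decays as the inverse square. In a window holding $n\gg1$ particles on average, the number variance of this process grows as $n\ln n$, compared with $\ln n$ for the sine process.

To locate the threshold exactly, we must also exclude fermionic statistics at a nonzero value of $\tau$. Suppose that for some $\tau>0$ the process $\mathcal P_\tau$ has on average $o(\varepsilon)$ pairs closer than $\varepsilon$ per unit length, as the sine process does. The state (11) has the density and kinetic energy of the Fermi sea. On a bounded interval it is therefore a mixture of wave functions in the Sobolev space $H^1$. By assumption, these vanish when two coordinates coincide. Multiplication by $A$ then keeps them in $H^1$ and preserves their kinetic energy.

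We obtain a translation-invariant fermion state whose momentum distribution satisfies

$$
0\le n(k)\le1,\qquad\int n\,dk=2,\qquad\int k^2n\,dk=\tfrac23 .
$$

Only $n=1(|k|\le1)$ does so. A fermion state whose one-body matrix is a projector is the corresponding Fermi sea. The state at time $\tau$ thus equals the initial one, and the family $\mathcal P$ is periodic in its parameter.

This contradicts Eq. (21). Take the harmonic trap, so that $R^2=1-p_0^2$, and let $p_0\in[\frac13,\frac23]$. Set $t=1/(s\hbar)$, and let $s\to\infty$ so slowly that $t\to\infty$ and Eq. (12) remains accurate in the mean over $p_0$. By Eq. (21), $\mathcal P_{sR^2}$ tends in the mean to a permanental process. By periodicity and continuity, it stays close to the sine process for a fixed positive fraction of the $p_0$. These two statements are incompatible.

Every sequence of times has a subsequence covered by Eq. (12) or Eq. (21). Therefore, *on any interval of bulk momenta,*

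$$
\boxed{\ \{Ru_j\}\to\text{sine process for all }p_0\quad\Longleftrightarrow\quad\frac{\hbar t}{mR^2}\to\infty.\ } \tag{23}
$$

The same condition is necessary for the bosonic noise alone to approach Eq. (1). If it does, Fatou's lemma leaves only $O(\varepsilon^3)$ close pairs in the limiting process. We have excluded this for $\tau>0$, and it fails for the permanental processes, which have $\rho_2\ge\rho_1^2>0$.

The identity of [4] at fixed $N$ and $t\to\infty$ is unaffected by these results. What changes is the time needed to reach it, and the reason is visible in the stationary phase argument. In oscillator units the stationary region has width $(\omega t)^{-1/2}$, while the distance between particles is of order $N^{-1/2}$. Individual particles are resolved only for $\omega t\gg N$. The distinction concerns true momenta, as measured by switching off the interaction at time $t$. The positions in the interacting cloud have fermionic statistics at all times.

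At $t=0$, the Gaussian limit gives each mode a geometric occupation law. For typical momenta this proves the law found by approximate methods in [7], and Eq. (21) adds all joint distributions. The auxiliary evolution (11) has been studied for density ripples [17] and as an interaction quench, where relaxation to a Gaussian ensemble was argued from clustering [18]. Equation (12) shows that the expanding gas runs through this quench backwards, with quench time proportional to $1/t$.

We close with the limits of the analysis. We have proved convergence of probability distributions and of mean counts. For higher moments at finite $N$ this gives only asymptotic lower bounds, which suffice to establish the excess noise. Some momenta must be excepted in Eq. (21), since at $t=0$ the quasicondensate at $p_0=0$ has a divergent occupation. Our proof does not classify the exceptions. Finally, we assumed zero temperature and infinite repulsion. The parameter $M$ depends on neither assumption, which suggests that the threshold $mR^2/\hbar$ holds more generally, but we have not proved this.
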